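\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\h}{\mathcal{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{question}[thm]{Question}

\begin{document}

\begin{center}
\Large
\textbf{Rigidity of parametrizations by modular units}
\normalsize
\end{center}
\begin{center}
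Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\emph{Abstract.}
We prove that, with finitely many exceptions up to the action of $\GL_2^+(\Q)$, a function field of positive genus generated by modular units is the full function field of a modular curve. Neither the level nor the genus is fixed in advance. The exceptions have genus at most $342$ and effectively bounded level. The statement is false for general modular functions: we show that the Fermat quartic has infinitely many inequivalent modular parametrizations, cut out on a Picard modular surface.

\vspace{.5cm}

When a plane curve $P(x,y)=0$ is parametrized by modular units, Zudilin's regulator formula \cite{zudilin} can often be used to relate the Mahler measure of $P$ to an $L$-value. Zudilin asked how far this method reaches. Brunault \cite{brunault} showed that only finitely many elliptic curves over $\Q$ are parametrized by modular units on $Y_1(N)$, where $N$ is the conductor. He asked what happens for other levels, for $\Q$-curves and in higher genus, and whether the genus of the field generated by two modular units can be bounded below in terms of their level. All of these lead to the same problem:

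\begin{center}
\emph{Which function fields are generated by modular units?}
\end{center}

The obvious candidates are the function fields of modular curves. We show that in positive genus there are essentially no others. The results are stated in Section \ref{statements} and proved in Sections \ref{cusps} and \ref{hecke}. As in \cite{brunault}, we start from the fact that some fibre of the parametrization consists of cusps. The new ingredient is an upper bound for the average ramification at the cusps, valid for any map from a modular curve to a curve of positive genus. For the parametrization of an elliptic curve over $\Q$ by a newform, the individual ramification indices were studied in \cite{brunault:ephi,corbett-saha}. We use no lower bound on modular degrees other than the one implied by Abramovich's gonality bound \cite{abramovich}.

Baker, González-Jiménez, González and Poonen \cite{bggp} conjectured that only finitely many curves over $\Q$ of given genus $g\geq 2$ are dominated by the curves $X_1(N)$, and asked the same question over other fields. They view this as a de Franchis--Severi theorem which is uniform in the level. One might therefore expect the finiteness of \emph{parametrizations} to hold in genus $\geq 2$ with no hypothesis about units. In Section \ref{fermat} we show that over $\C$ it fails, even for a single curve. Section \ref{questions} lists some problems left open.

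\section{Two finiteness theorems}\label{statements}

Let $\h$ be the upper half-plane and $G=\GL_2^+(\Q)$. Unless otherwise stated, curves are smooth, projective, connected and defined over $\C$.

\begin{definition}
A \emph{parametrization} of a curve $C$ is a non-constant map $\varphi:\h\to C$ induced by a morphism $X(N)\to C$. Its \emph{level} is the least possible $N$. We say that $\varphi$ and $\alpha\circ\varphi\circ g$ are \emph{equivalent}, for any $g\in G$ and any isomorphism $\alpha$ of curves.

We call $\varphi$ \emph{standard} if its non-empty fibres are the orbits of $\Gamma_\varphi=\{g\in G:\varphi\circ g=\varphi\}$, so that $C$ is the modular curve attached to $\Gamma_\varphi$. Otherwise $\varphi$ is \emph{exceptional}. It is a \emph{parametrization by modular units} if the field $\varphi^*\C(C)$ is generated over $\C$ by modular units.
\end{definition}

\begin{thm}\label{main}
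Up to equivalence, there are only finitely many exceptional parametrizations by modular units of curves of positive genus. All these curves have gonality at most $36$ and genus at most $342$.
\end{thm}

A closed subgroup of $\SL_2(\R)$ containing $\Gamma(N)$ is discrete or equal to $\SL_2(\R)$, since its Lie algebra is stable under $\Gamma(N)$. Hence $\Gamma_\varphi\cap\SL_2(\Q)$ contains $\Gamma(N)$ with finite index, and so preserves a lattice in $\Q^2$. After replacing $\varphi$ by an equivalent parametrization, we may assume that this group lies in $\SL_2(\Z)$. We then say that $\varphi$ is \emph{normalized}.

A parametrization by modular units is not surjective on $\h$. In bounded gonality this is all we need, and we obtain an analogue of Siegel's theorem on integral points.

\begin{thm}\label{siegel}
Let $\varphi:\h\to C$ be a normalized parametrization of a curve of positive genus and gonality $\delta$. If $\varphi$ is not surjective, then every prime power dividing its level is at most $(229\,\delta)^5$. For each $\delta$, there are only finitely many such parametrizations up to equivalence.
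\end{thm}

\begin{remarks}
\begin{enumerate}
\item Let $u,v$ be modular units such that $\C(u,v)$ has genus $g\geq 1$. Since $\delta\leq g+1$, some $G$-translate of the pair $(u,v)$ has level explicitly bounded in terms of $g$. If $g>342$, then $\C(u,v)$ is the field of all modular functions for the common stabilizer of $u$ and $v$. This answers the last question of \cite{brunault}.
\item Genus $0$ has to be excluded. Let $p\geq 7$ be prime, and put $\wp_a=\wp(a/p;\Z+\Z\tau)$. The Weierstrass units $u=(\wp_1-\wp_2)/(\wp_1-\wp_3)$ and $1-u$ are multiplicatively independent modular units of level $p$ \cite{kubert-lang}, and they generate a rational field.
\end{enumerate}
\end{remarks}

\section{Ramification at the cusps}\label{cusps}

In this section, $\varphi:\h\to C$ is a normalized parametrization of level $N$, and $C$ has genus $g\geq 1$ and gonality $\delta$. In particular $N\geq 3$. We write $\deg\varphi$ for the degree of $X(N)\to C$, and $\mu$ for the degree of $X(N)\to X(1)$. For $r\in\Q$, put $q^r=e^{2\pi i r\tau}$.

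Let $\gamma\in\SL_2(\Z)$, and let $t$ be a local parameter on $C$ at the image of the cusp $\gamma\infty$. We define $o(\gamma)>0$ by
\[
t(\varphi(\gamma\tau))=c\,q^{o(\gamma)}+\cdots \qquad (c\neq 0).
\]
This number depends only on $\gamma$ modulo $N$, so we may integrate it against the Haar probability measure of $\SL_2(\widehat{\Z})$. The curve $X(N)$ has $\mu/N$ cusps, and the ramification index at $\gamma\infty$ is $No(\gamma)$. Thus the ramification indices at the cusps add up to $\mu\int o$.

By \cite{abramovich}, the gonality of $X(N)$ is at least $7\mu/800$. It is also at most $\delta\deg\varphi$. If $\varphi$ is not surjective on $\h$, then some fibre of $X(N)\to C$ consists of cusps, and we get
\begin{equation}\label{lower}
\frac{7}{800\,\delta}\leq\frac{\deg\varphi}{\mu}\leq\int o .
\end{equation}

We will bound $\int o$ from above by local quantities. For $x\in\Q_p^2\setminus\{0\}$ and $b\in\Q_p$, let $n_x(b)$ be the transvection $y\mapsto y+b\det(x,y)x$. Given a compact open subgroup $K$ of $\SL_2(\Q_p)$, let $w_K(x)\in p^{\Z}$ be defined by
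\[
\{b\in\Q_p:n_x(b)\in K\}=w_K(x)\Z_p .
\]
Let $\kappa(K)$ be the mean value of $1/w_K(x)$ over the primitive vectors $x\in\Z_p^2$.

By strong approximation, the right action of $\SL_2(\Q)$ on modular functions and forms of all levels extends to a smooth action of $\SL_2(\A_f)$. The stabilizer of $\varphi$, or of a nonzero cusp form, is compact and open, by the discreteness argument of Section \ref{statements}. Let $K_p\subset\SL_2(\Z_p)$ be the stabilizer of $\varphi$ in $\SL_2(\Q_p)$. The level of $K_p$ is the $p$-part of $N$.

\begin{pro}\label{average}
Let $p_1,\ldots,p_k$ be distinct prime factors of $N$, where $k\geq 1$ and $2^{k-1}<\delta$. Then
\[
\int o\leq\kappa(K_{p_1})\cdots\kappa(K_{p_k}).
\]
\end{pro}

The proof takes four lemmas. The first is purely local.

\begin{lem}\label{local}
Let $K$ be a compact open subgroup of $\SL_2(\Q_p)$.
\begin{enumerate}
\item[(a)] We have $\kappa(K)\leq 1$.
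\item[(b)] If $K$ is a proper subgroup of $\SL_2(\Z_p)$, then $\kappa(K)\leq 2/(p+1)$.
\item[(c)] If $K\subset\SL_2(\Z_p)$ and $\kappa(K)\geq\varepsilon>0$, then the level of $K$ is at most $(2/\varepsilon)^5$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $h\in\GL_2(\Q_p)$ we have $hn_x(b)h^{-1}=n_{hx}(b/\det h)$, so that
\[
w_{hKh^{-1}}(hx)=|\det h|_p\,w_K(x).
\]
Therefore $h$ carries the measure $dx/w_K(x)$ to the corresponding measure for $hKh^{-1}$. In particular this measure is invariant under scalars. Up to a factor depending only on $p$, the number $\kappa(K)$ is the volume of $(\Q_p^2\setminus\{0\})/p^{\Z}$. So $\kappa$ is invariant under conjugation by $\GL_2(\Q_p)$, and we may assume $K\subset\SL_2(\Z_p)$. Then $w_K\geq 1$ on primitive vectors.

(b) If $x,y$ form a basis of $\Z_p^2$, then $n_x(\Z_p)$ and $n_y(\Z_p)$ generate $\SL_2(\Z_p)$. Hence the primitive vectors with $w_K(x)=1$ lie on a single line modulo $p$. This gives $\kappa(K)\leq\frac{1}{p+1}+\frac{p}{p+1}\cdot\frac1p$.

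(c) A proportion at least $\varepsilon/2$ of the primitive vectors satisfy $w_K\leq 2/\varepsilon$. Fix one of them, say $x$. For $j\geq 1$, the proportion of primitive $y$ with $|\det(x,y)|_p\leq p^{-j}$ is less than $p^{-j}$. So we can find a second one, $y$, such that $D=\det(x,y)$ satisfies $|D|_p\geq\varepsilon/2$. Put $w=\max(w_K(x),w_K(y))$ and $I=wD\Z_p$. In the basis $(x,y)$, the group $K$ contains the upper and lower unipotent matrices with off-diagonal entry in $I$. If $I=\Z_p$, then $K=\SL_2(\Z_p)$. Otherwise, for $a,b\in I$ and $u=1+ab$, we have
\[
\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b&1\end{pmatrix}
=\begin{pmatrix}1&0\\b/u&1\end{pmatrix}\begin{pmatrix}u&0\\0&1/u\end{pmatrix}\begin{pmatrix}1&a/u\\0&1\end{pmatrix}.
\]
It follows that $K$ contains every element of determinant $1$ which is congruent to $1$ modulo $I^2$ in the basis $(x,y)$. In the standard basis, it thus contains the principal congruence subgroup modulo $w^2D^3$.
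\end{proof}

Next comes the arithmetic input, which is well known (compare \cite[\S 3]{bggp}). We use the model of $X_1(n)$ over $\Q$ whose rational functions are those with rational $q$-expansion. We denote by $M(n)$ the modular curve over $\Q$ of full level $n$. Its function field consists of the modular functions for $\Gamma(n)$ with coefficients in $\Q(\zeta_n)$, and $M(n)_{\C}$ is a disjoint union of copies of $X(n)$.

\begin{lem}\label{stable}
Let $J$ be the Jacobian of $X_1(n)$ or $M(n)$. Every abelian subvariety of $J$ defined over $\Q$ is stable under the Hecke operators $T_a$ with $(a,n)=1$.
\end{lem}

\begin{proof}
By Eichler--Shimura theory \cite[Ch.~7]{shimura}, the Tate module of $J$, with coefficients extended to $\overline{\Q}_\lambda$, is a direct sum of two-dimensional Galois representations attached to newforms. These are irreducible \cite{ribet}, and distinct newforms give non-isomorphic representations. So $T_a$ acts by a scalar on each isotypic component, and it preserves every Galois-stable subspace.
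\end{proof}

Let $f=(f_1,\ldots,f_g)$ be the vector of cusp forms of weight $2$ obtained by pulling back a basis of $H^0(C,\Omega^1)$. The \emph{exponents} of a vector of forms are the numbers $r$ such that $q^r$ occurs in at least one component. The \emph{$N$-part} of $r$ is $\prod_{p\mid N}p^{v_p(r)}$.

\begin{lem}\label{Npart}
Let $\gamma\in\SL_2(\Z)$. The $N$-part of every exponent of $f|\gamma$ is at least $o(\gamma)$.
\end{lem}

\begin{proof}
The map $\tau\mapsto\varphi(\gamma(N\tau))$ induces a morphism $\psi:X_1(N^2)\to C$, with ramification index $e=No(\gamma)$ at $\infty$. Let $V$ be the span of the spaces $(\psi^\sigma)^*H^0(C^\sigma,\Omega^1)$ for $\sigma\in\Aut(\C)$. Since $\infty$ is rational, every cusp form in $V$ is $O(q^e)$.

Let $B\subset J_1(N^2)$ be the identity component of $\bigcap_\sigma\ker\psi^\sigma_*$. It is defined over $\Q$, and $V$ is the space of invariant differentials vanishing on $B$. By Lemma \ref{stable}, $V$ is stable under $T_a$ for $(a,N)=1$.

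Write an exponent of $f|\gamma$ as $ab/N$, where $(a,N)=1$ and $b$ divides a power of $N$. Some $F\in V$ has a nonzero coefficient at $q^{ab}$. As $(a,b)=1$, this is the coefficient of $q^b$ in $T_aF\in V$. Hence $b\geq e$.
\end{proof}

\begin{lem}\label{corner}
Let $\gamma\in\SL_2(\Z)$, and let $p_1,\ldots,p_k$ be distinct primes with $k\geq 1$ and $2^{k-1}<\delta$. Among the exponents of $f|\gamma$, there is one which minimizes $v_{p_1},\ldots,v_{p_k}$ simultaneously.
\end{lem}

\begin{proof}
Put $\psi=\varphi\circ\gamma$, and let $w^{-1}\Z$ be the group generated by the exponents of $f|\gamma$. Every period of $\psi$ lies in $w\Z$. Suppose that for every exponent $n/w$, the integer $n$ is divisible by some $p_i$. For $I\subset\{1,\ldots,k\}$, put $t_I=\sum_{i\in I}w/p_i$. Then
\[
\sum_I(-1)^{\#I}(f|\gamma)(\tau+t_I)=0 .
\]
So the class of $\sum_I(-1)^{\#I}[\psi(\tau+t_I)]$ in $\Jac C$ does not depend on $\tau$. Letting $\tau\to i\infty$, we see that it is zero. The terms with $\#I$ even and those with $\#I$ odd thus form linearly equivalent effective divisors of degree $2^{k-1}<\delta$. These divisors must be equal. It follows that $\psi(\tau)=\psi(\tau+t_I)$ identically for some non-empty $I$. This is impossible, because $t_I\notin w\Z$.
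\end{proof}

\begin{proof}[Proof of Proposition \ref{average}]
Let $F$ be a nonzero vector of cusp forms, and let $K_p(F)$ be its stabilizer in $\SL_2(\Q_p)$. For $b\in\Q_p$, the matrix $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\in\SL_2(\Q_p)$ multiplies the coefficient of $q^r$ by a root of unity, which equals $1$ exactly when $rb\in\Z_p$. Let $\gamma\in\SL_2(\widehat{\Z})$, and let $x_p$ be the first column of its $p$-component. With $w=w_{K_p(F)}(x_p)$, we obtain:
\begin{enumerate}
\item[(i)] the minimum of $p^{v_p(r)}$ over the exponents $r$ of $F|\gamma$ is $1/w$;
\item[(ii)] if $F'=F|n_{x_p}(w/p)-F$, then the exponents of $F'|\gamma$ are the exponents of $F|\gamma$ which attain this minimum. In particular $F'\neq 0$.
\end{enumerate}
Note also that $w_{K_p(f)}=w_{K_p}$. Indeed, for $\gamma\in\SL_2(\Z)$, the composite of $\varphi\circ\gamma$ with the Abel--Jacobi embedding is obtained by integrating $f|\gamma$ term by term. So $\varphi\circ\gamma$ and $f|\gamma$ have the same periods.

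Complete $p_1,\ldots,p_k$ to the list $p_1,\ldots,p_s$ of all prime factors of $N$. Put $F_0=f$ and, for $1\leq i\leq s$,
\[
w_i=w_{K_{p_i}(F_{i-1})}(x_{p_i}),\qquad F_i=F_{i-1}|n_{x_{p_i}}(w_i/p_i)-F_{i-1}.
\]
By (ii), the vector $F_s|\gamma$ is nonzero, and its exponents are exponents of $f|\gamma$ with $N$-part $1/(w_1\cdots w_s)$. Lemma \ref{Npart} gives
\begin{equation}\label{pointwise}
o(\gamma)\leq\frac{1}{w_1\cdots w_s}.
\end{equation}

The vectors $x_{p_1},\ldots,x_{p_s}$ are independent and uniformly distributed among primitive vectors. Moreover, $F_{i-1}$ and $w_1,\ldots,w_{i-1}$ depend only on $x_{p_1},\ldots,x_{p_{i-1}}$. When these are fixed, the mean of $1/w_i$ is $\kappa(K_{p_i}(F_{i-1}))$, which is at most $1$ by Lemma \ref{local}(a). Integrating \eqref{pointwise} over $x_{p_s},\ldots,x_{p_{k+1}}$ in turn, we find $\int o\leq\int(w_1\cdots w_k)^{-1}$. Finally, by Lemma \ref{corner} together with (i) and (ii), we have $w_i=w_{K_{p_i}}(x_{p_i})$ for $i\leq k$. The last integral is therefore $\kappa(K_{p_1})\cdots\kappa(K_{p_k})$.
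\end{proof}

\begin{proof}[Proof of Theorem \ref{siegel}]
Since $\delta\geq 2$, we may take $k=1$ in Proposition \ref{average}. By \eqref{lower}, every prime $p\mid N$ satisfies $\kappa(K_p)\geq 7/(800\,\delta)$. Lemma \ref{local}(c) gives the bound on the level. We also have $\deg\varphi\leq\mu\int o\leq\mu$.

It remains to recall that a given curve has only finitely many morphisms of bounded degree onto curves of positive genus, up to isomorphism of the target. In genus $\geq 2$, this follows from the de Franchis--Severi theorem. In genus $1$, it holds because a Jacobian contains finitely many elliptic curves of bounded degree, and each of them has finitely many isogenies of bounded degree.
\end{proof}

\section{Descent of Hecke correspondences}\label{hecke}

To deduce Theorem \ref{main}, we must bound the gonality. We do so by showing that the level of an exceptional parametrization is divisible by all small primes. The idea of playing a Hecke operator against the gonality comes from the study of automorphisms of $X_0(N)$, see \cite{kenku-momose}.

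\begin{pro}\label{descent}
Let $\varphi$ be a parametrization by modular units, of level $N$, of a curve $C$ of gonality $\delta$. If there is a prime $\ell\nmid N$ with $2(\ell+1)<\delta$, then $\varphi$ is standard.
\end{pro}

\begin{proof}
We have $N\geq 3$ since $C$ is not rational. The cusps of $X(N)$ are rational over $\Q(\zeta_N)$. So the units generating $\varphi^*\C(C)$ may be scaled to have coefficients in $\Q(\zeta_N)$. The field they generate over $\Q(\zeta_N)$ defines a morphism $\Phi:M(N)\to C_0$ over $\Q$. Over $\C$, this morphism is the disjoint union of the Galois conjugates of $X(N)\to C$. Every component of $C_{0,\C}$ has gonality $\delta$.

For $x\in M(N)(\C)$, put $D(x)=\Phi_*T_\ell(x)$. This is an effective divisor of degree $\ell+1$ on one component of $C_{0,\C}$. We claim that
\begin{equation}\label{same}
\Phi(x)=\Phi(x')\quad\Longrightarrow\quad D(x)=D(x').
\end{equation}
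Let $Z$ be an irreducible component over $\C$ of $M(N)\times_{C_0}M(N)$. Let $B$ be the identity component of the kernel of $\Phi_*$ on Jacobians. As $(x,x')$ runs through $Z$, the class of $[x]-[x']$ stays in one coset of $B$. By Lemma \ref{stable}, the class of $D(x)-D(x')$ is constant. So for any two points $(x,x')$ and $(y,y')$ of $Z$, the divisors $D(x)+D(y')$ and $D(x')+D(y)$ are linearly equivalent. They are equal, since their degree is less than $\delta$. Fixing $(y,y')$ and taking $(x,x')$ general, we get $D(x)=D(x')$. By continuity this holds on all of $Z$, which proves \eqref{same}.

Write $e(x)$ for the ramification index of $\Phi$ at $x$. Let $R$ be the set of non-cuspidal points $x$ whose fibre contains a point $x'$ which is a cusp or satisfies $e(x')\neq e(x)$. This set is finite. Let us show that it is stable under $T_\ell$.

Take such a pair $(x,x')$ and a non-constant holomorphic arc $(x(s),x'(s))$ through it in the fibre product. Away from the cusps, both projections of the correspondence $T_\ell$ are étale. So any $y\in T_\ell(x)$ extends to an arc $y(s)\in T_\ell(x(s))$, with the same order at $s=0$ as $x(s)$. After a ramified change of the parameter $s$, \eqref{same} gives an arc $y'(s)\in T_\ell(x'(s))$ with $\Phi(y(s))=\Phi(y'(s))$. Put $y'=y'(0)$. If $x'$ is a cusp, so is $y'$. Otherwise, comparing orders at $s=0$ gives $e(y)/e(y')=e(x)/e(x')\neq 1$. In both cases $y\in R$.

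The iterates under $T_\ell$ of a point with invariant $j(\tau)$ include points with invariant $j(\ell^n\tau)$ for all $n$, so they form an infinite set. Hence $R$ is empty.

Consequently, the normalization of each component of $Y(N)\times_CY(N)$ is finite étale over both factors. Suppose $\varphi(\tau)=\varphi(\tau')$. Passing to the universal cover of a component through the image of $(\tau,\tau')$, we obtain $h\in\PSL_2(\R)$ with $h\tau=\tau'$ and $\varphi\circ h=\varphi$. This element commensurates $\Gamma(N)$, so it comes from $G$. Thus $\varphi$ is standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi$ be a normalized exceptional parametrization by modular units, with $N$, $g\geq 1$ and $\delta$ as above. Suppose that $\delta\geq 37$. We may then take $k=6$ in Proposition \ref{average}. By \eqref{lower} and Lemma \ref{local}(b), any six distinct prime factors of $N$ satisfy
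\begin{equation}\label{six}
\prod_{i=1}^6\frac{p_i+1}{2}\leq\frac{800}{7}\,\delta .
\end{equation}
By Proposition \ref{descent}, every prime $\ell<\delta/2-1$ divides $N$. For the primes $3,5,7,11,13,17$, the left-hand side of \eqref{six} is $9072$, which forces $\delta\geq 80$. By Bertrand's postulate, there is then a prime $p>19$ with $\delta/4-1<p\leq\delta/2-2$. For the primes $3,5,7,11,13,p$, the left-hand side is $504(p+1)>126\,\delta$, contradicting \eqref{six}.

Hence $\delta\leq 36$, and finiteness follows from Theorem \ref{siegel}. At least two fibres of $X(N)\to C$ consist of cusps, so the Riemann--Hurwitz formula gives
\[
2g\deg\varphi\leq-\chi(Y(N))=\mu/6 .
\]
By \eqref{lower}, we get $g\leq 800\cdot 36/84<343$.
\end{proof}

\section{Parametrizations of the Fermat quartic}\label{fermat}

We now show that neither of our finiteness theorems extends to surjective parametrizations. Let $\mathcal{F}$ be the Fermat curve with affine equation $X^4+Y^4=1$. It has genus $3$.

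\begin{thm}\label{quartic}
The curve $\mathcal{F}$ has infinitely many pairwise inequivalent exceptional parametrizations. In particular, the least level in the equivalence class of a parametrization of $\mathcal{F}$ is unbounded.
\end{thm}

We first map a Picard modular surface onto $\mathcal{F}$, and then restrict this map to modular curves in the surface. Consider the curves of genus $3$
\begin{equation}\label{family}
y^2=s(s^2-a)(s^2-b)(s^2-c),
\end{equation}
where $a,b,c$ are distinct and nonzero. This family occurs in the work of Deligne and Mostow \cite{deligne-mostow}, and Matsumoto \cite{matsumoto} studied it by means of theta constants. The cross-ratio of $a,b,c,\infty$ is a forgetful map of the kind considered by Deraux \cite{deraux}. What we need is that this map lifts to $\mathcal{F}$ on a \emph{congruence} cover.

Fix a member of the family and a symplectic basis of its homology. The automorphism $(s,y)\mapsto(-s,iy)$ defines $J\in\Sp_6(\Z)$ with $J^2=-1$. Its eigenvalues on holomorphic differentials are $i,-i,i$. So $J$ and the intersection form make $V=\Q^6$ into a Hermitian space of signature $(2,1)$ over $\Q(i)$. The fixed locus $\mathcal{B}$ of $J$ in the Siegel space of degree $3$ is the complex $2$-ball of negative lines in $V\otimes\R$. Let $\Gamma$ be the centralizer of $J$ in the principal congruence subgroup of level $8$ of $\Sp_6(\Z)$.

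\begin{lem}\label{theta}
There is a non-constant $\Gamma$-invariant holomorphic map $\Phi:\mathcal{B}\to\mathcal{F}$. The induced map on $\Gamma\backslash\mathcal{B}$ is algebraic.
\end{lem}

\begin{proof}
The family \eqref{family} has two moduli. By Torelli's theorem, the period matrices of its members near the chosen one fill out a set containing a non-empty open subset of $\mathcal{B}$.

We use Thomae's formula \cite[Ch.~IIIa, \S 8]{mumford}. To each partition of the eight branch points into two sets $S,S'$ of four, it attaches an even theta constant $\theta$ such that
\[
\theta^4=\pm\lambda\,\Delta(S)\Delta(S').
\]
Here $\Delta(S)$ is the product of the pairwise differences of the finite points of $S$, and $\lambda\neq 0$ does not depend on the partition.

Choose square roots of $a,b,c$, and let $\theta_{ab}$ be attached to
\[
S=\{0,\sqrt a,-\sqrt a,\sqrt c\},\qquad S'=\{\infty,\sqrt b,-\sqrt b,-\sqrt c\}.
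\]
Then $\Delta(S)=\pm2a\sqrt a\sqrt c\,(a-c)$ and $\Delta(S')=\pm2\sqrt b\,(b-c)$. Therefore
\[
\theta_{ab}^4=\pm\lambda'\,\frac{a}{a-b},\qquad\text{where }\lambda'=4\lambda\sqrt a\sqrt b\sqrt c\,(a-b)(a-c)(b-c).
\]
Define $\theta_{ac},\theta_{ba},\theta_{bc}$ by permuting the letters, which changes $\lambda'$ at most by a sign. For suitable eighth roots of unity $\epsilon,\epsilon'$, the functions $X=\epsilon\,\theta_{ab}/\theta_{ac}$ and $Y=\epsilon'\,\theta_{ba}/\theta_{bc}$ satisfy
\[
X^4=\frac{a-c}{a-b},\qquad Y^4=\frac{b-c}{b-a}.
\]
So $X$ is not constant, and $X^4+Y^4=1$ on all of $\mathcal{B}$ by analytic continuation.

Quotients of theta constants are Siegel modular functions of level $8$ \cite[Ch.~V]{igusa}. Thus $(X,Y)$ defines a rational map from the smooth surface $\Gamma\backslash\mathcal{B}$ to $\mathcal{F}$. It is a morphism, since $\mathcal{F}$ has positive genus.
\end{proof}

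By a \emph{line} we mean a non-empty intersection of $\mathcal{B}$ with a complex projective line.

\begin{lem}\label{curved}
The map $\Phi$ is constant on at most countably many lines.
\end{lem}

\begin{proof}
Such a line $L$ is an irreducible component of a fibre of $\Phi$. Its image in $\Gamma\backslash\mathcal{B}$ is therefore an algebraic curve, whose normalization is the quotient of $L$ by its stabilizer in $\Gamma$. This stabilizer acts on the disc $L$ as a lattice, so it contains a hyperbolic element. That element has exactly two fixed points on $\partial\mathcal{B}$, and they determine $L$. The lemma follows because $\Gamma$ is countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quartic}]
The Hermitian form on $V$ gives an indefinite rational quadratic form in six variables. This form is isotropic, so the rational isotropic vectors define a dense subset of $\partial\mathcal{B}$. Call a line \emph{modular} if it joins two points of this subset. Modular lines are dense in the space of all lines.

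A modular line $L$ corresponds to a hyperbolic plane $W\subset V$. The special unitary group of $W$ is isomorphic to $\SL_2$ over $\Q$, and $L$ is identified equivariantly with $\h$. Letting this group act trivially on $W^\perp$, we get a homomorphism $\SL_2\to\Sp_6$ over $\Q$ whose image commutes with $J$. The preimage of $\Gamma$ therefore contains some $\Gamma(N)$ with $N\geq 3$. So $\Phi|_L$ induces a holomorphic map $Y(N)\to\mathcal{F}$, which extends to $X(N)$ by the big Picard theorem. If it is not constant, it is a parametrization of $\mathcal{F}$.

A parametrization $\h\to\mathcal{F}$ has finitely many critical values. Within an equivalence class, they change only by the finite group $\Aut(\mathcal{F})$. We now show that the critical values of the non-constant maps $\Phi|_L$, with $L$ modular, form an infinite set.

For a regular point $z$ of $\Phi$, let $L_z$ be the line tangent at $z$ to the fibre of $\Phi$. Let $U$ be the open set of those $z$ at which $\Phi|_{L_z}$ has nonzero second derivative. If $U$ were empty, all fibres near a regular point would be pieces of lines, contrary to Lemma \ref{curved}. For $z\in U$, the map $\Phi|_{L_z}$ has an isolated critical point at $z$. Approximate $L_z$ by modular lines $L_n$. By Hurwitz's theorem, for large $n$ the map $\Phi|_{L_n}$ is non-constant and has a critical point $z_n$, with $z_n\to z$. So the closure of our set of critical values contains the non-empty open set $\Phi(U)$.

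Thus $\mathcal{F}$ has infinitely many inequivalent parametrizations. By Thompson's theorem \cite{thompson}, the congruence groups of given genus commensurable with $\PSL_2(\Z)$ fall into finitely many conjugacy classes. So only finitely many of these equivalence classes are standard. The assertion about levels follows from the theorem of de Franchis.
\end{proof}

\begin{remark}
Theorem \ref{quartic} concerns maps over $\C$ onto a single curve. It does not conflict with the conjecture of \cite{bggp}, which counts curves. It does show that the complex form of that conjecture cannot be proved by bounding, up to equivalence, the level of every parametrization.
\end{remark}

\section{Open problems}\label{questions}

Theorems \ref{main} and \ref{siegel} bound the levels of the exceptions explicitly, but we have not determined the exceptions themselves.

\begin{question}
What is the complete list of exceptional parametrizations by modular units in positive genus? What is the largest genus that occurs?
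\end{question}

The Jacobian of $\mathcal{F}$ is isogenous to the cube of an elliptic curve with complex multiplication by $\Q(i)$, the field underlying the ball $\mathcal{B}$.

\begin{question}
Let $C$ have genus $\geq 2$, and assume that $\Jac C$ is not isogenous to a power of an elliptic curve with complex multiplication. Does $C$ have only finitely many parametrizations up to equivalence?
\end{question}

\begin{question}
Are all but finitely many exceptional parametrizations of curves of genus $\geq 2$ obtained by restriction from congruence ball quotients of dimension at least $2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{abramovich} D. Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Internat. Math. Res. Notices (1996), no.~20, 1005--1011.

\bibitem{bggp} M. Baker, E. González-Jiménez, J. González and B. Poonen, \emph{Finiteness results for modular curves of genus at least 2}, Amer. J. Math. \textbf{127} (2005), 1325--1387.

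\bibitem{brunault} F. Brunault, \emph{Parametrizing elliptic curves by modular units}, J. Aust. Math. Soc. \textbf{100} (2016).

\bibitem{brunault:ephi} F. Brunault, \emph{On the ramification of modular parametrizations at the cusps}, J. Théor. Nombres Bordeaux \textbf{28} (2016).

\bibitem{corbett-saha} A. Corbett and A. Saha, \emph{On the order of vanishing of newforms at cusps}, Math. Res. Lett. \textbf{25} (2018).

\bibitem{deligne-mostow} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IHÉS \textbf{63} (1986), 5--89.

\bibitem{deraux} M. Deraux, \emph{Forgetful maps between Deligne--Mostow ball quotients}, Geom. Dedicata \textbf{150} (2011).

\bibitem{igusa} J. Igusa, \emph{Theta functions}, Grundlehren Math. Wiss. 194, Springer, 1972.

\bibitem{kenku-momose} M. A. Kenku and F. Momose, \emph{Automorphism groups of the modular curves $X_0(N)$}, Compositio Math. \textbf{65} (1988), 51--80.

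\bibitem{kubert-lang} D. Kubert and S. Lang, \emph{Modular units}, Grundlehren Math. Wiss. 244, Springer, 1981.

\bibitem{matsumoto} K. Matsumoto, \emph{On modular functions in 2 variables attached to a family of hyperelliptic curves of genus 3}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{16} (1989).

\bibitem{mumford} D. Mumford, \emph{Tata lectures on theta II}, Progr. Math. 43, Birkhäuser, 1984.

\bibitem{ribet} K. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, in Modular functions of one variable V, Lecture Notes in Math. 601, Springer, 1977.

\bibitem{shimura} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton Univ. Press, 1971.

\bibitem{thompson} J. G. Thompson, \emph{A finiteness theorem for subgroups of $\PSL(2,\R)$ which are commensurable with $\PSL(2,\Z)$}, Proc. Sympos. Pure Math. \textbf{37} (1980), 533--555.

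\bibitem{zudilin} W. Zudilin, \emph{Regulator of modular units and Mahler measures}, Math. Proc. Cambridge Philos. Soc. \textbf{156} (2014), 313--326.

\end{thebibliography}

\end{document}
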